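\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

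\title[Cohomology of extraspecial $p$-groups]
{Representations of the Symplectic Group and Cohomology of
Extraspecial $p$-Groups of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p$ odd and any $n$, we study the mod $p$ cohomology of the
extraspecial group $E$ of order $p^{1+2n}$ and exponent $p$. We show
that Quillen's description of the cohomology of extraspecial
$2$-groups has an odd primary analogue, which holds for a simple
$\Sp_{2n}(\bF_p)$-module exactly when that module does not occur in the
permutation module on $(n-1)$-tuples of vectors. For fixed $n$, this
gives the multiplicity in every $H^i(E,\bF_p)$ of all but a fraction
$O(1/p)$ of the simple $\Out(E)$-modules. It also gives the Poincar\'e
series of all but a fraction $O(1/p)$ of the indecomposable stable
summands of $BE$. Near the Steinberg module we obtain a closed product
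formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and an integer $n\ge1$. Write $E=p_+^{1+2n}$ for
the extraspecial group of order $p^{1+2n}$ and exponent $p$, write $Z$
for its center, and put $V=E/Z$. Throughout, $k=\bF_p$ and $H^*(-)$ is
the whole cohomology ring with coefficients in $k$.

Quillen \cite{Q} proved that the cohomology of an extraspecial
$2$-group is a polynomial ring in one variable over a quotient of
$H^*(V)$ by a regular sequence. The corresponding problem for odd $p$
is a long-standing one, see \cite{BC}, \cite{GL}. The case $n=1$ is due
to Lewis \cite{Lew} and Leary \cite{Le}, and Yagita \cite{Y05} studied
the integral and $BP$ cohomology for $n=2$. For general $n$, Tezuka and
Yagita \cite{TY} determined the variety of $H^*(E)$, and Yagita
\cite{Y98} studied the spectral sequence of the central extension after
a localization. The direct analogue of Quillen's theorem is false. For
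instance, Minh \cite{Minh} showed that $E$ has nonzero essential
cohomology unless $|E|=27$.

Hida and Yagita \cite{HY1}, \cite{HY2} refined the case $n=1$. They
found the composition factors of $H^*(E)$ over the double Burnside
algebra, and hence the cohomology of each stable summand of $BE$. In
this paper we consider composition factors for all $n$. We show that
the failure of Quillen's theorem is confined to a thin set of simple
modules, and we identify this set exactly.

The commutator makes $V$ a symplectic space. Let
$G=\GSp(V)\cong\Out(E)$ and $\Gamma=\Sp(V)$, and let $\delta$ be the one
dimensional $kG$-module $H^1(Z)$.

\begin{defin}
A $k\Gamma$-module is \emph{small} if all of its composition factors
occur in the permutation module $k[V^{n-1}]$. A simple module which is
not small is \emph{large}. For $kG$-modules these words refer to the
restriction to $\Gamma$.
\end{defin}

Let $\tE$ be the central product of $E$ with $\bZ/p^\infty$. We have
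$$H^*(V)=\Lambda(a_1,b_1,\dots,a_n,b_n)\ot k[x_1,y_1,\dots,x_n,y_n],$$
where $a_i,b_i$ are symplectic coordinates, $x_i=\beta a_i$ and
$y_i=\beta b_i$. Put
$$\theta_j=\sum_i(x_i^{p^j}b_i-y_i^{p^j}a_i),\qquad
z_j=\sum_i(x_i^{p^j}y_i-y_i^{p^j}x_i),$$
and $J=(\theta_0,\dots,\theta_{n-1},z_1,\dots,z_n)$. Inflation and a
class $\zeta$ of degree $2p^n$, obtained from a Chern class, define a
$G$-equivariant ring homomorphism
$$\Phi\colon (H^*(V)/J)\ot k[\zeta]\longrightarrow H^*(\tE).$$
For a graded $kG$-module $M$, let $[M]=\sum_i[M^i]t^i$, a power series
over the Grothendieck ring of $kG$. We write $\equiv$ between two such
series if every large module has the same coefficient in both. Our main
result is the following.

\begin{thm}\label{t1}
{\rm(1)} A simple $k\Gamma$-module occurs in the kernel or the cokernel
of $\Phi$ if and only if it is small.\\
{\rm(2)} We have
$$[H^*(E)]\equiv\frac{1+\delta t}{1-\delta t^{2p^n}}\;
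\prod_{j=1}^n\frac{1-\delta t^{2p^j+2}}{1+\delta t^{2p^{j-1}+1}}\;
[H^*(V)].$$
{\rm(3)} The classes in $H^*(E)$ which vanish on every elementary
abelian subgroup form a small module.
\end{thm}

There is no restriction on $p$, on $n$ or on the degree, and no element
is inverted. The Brauer character of $[H^*(V)]$ is given by Molien's
formula, so (2) determines the multiplicity of each large module in
each $H^i(E)$.

For a simple $kG$-module $L$, a corresponding primitive idempotent
$e_L\in kG$ splits off a stable summand $e_LBE$ of the $p$-completed
classifying space. Its Poincar\'e series is $\sum_i[H^i(E):L]\,t^i$.
The next theorem shows that Theorem \ref{t1} covers almost all
modules and almost all summands.

\begin{thm}\label{t2}
{\rm(1)} At most $n(2n+1)p^{n-1}$ of the $p^n$ simple $k\Gamma$-modules
are small.\\
{\rm(2)} There are at least $(p-1)p^n$ homotopy types of indecomposable
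stable summands of $BE$. All but at most $C_np^n$ of them have the form
$e_LBE$ with $L$ large, where $C_n$ depends only on $n$.
\end{thm}

Near the Steinberg module the answer is completely explicit. Let
$\rho=(n,\dots,2,1)$, let $W$ be the group of signed permutations of
$\bZ^n$, and put $|\nu|=\sum_i\nu_i$. For a restricted weight $\lambda$,
let $L(\lambda)$ be the simple $kG$-module of that highest weight,
normalized as in section 6.

\begin{thm}\label{t3}
Let $\mu=(\mu_1\ge\dots\ge\mu_n\ge0)$ satisfy $\mu_1+\mu_2<p-1$, where
$\mu_2=0$ if $n=1$. Then $L=L((p-1)\rho-\mu)$ is large. Modulo
$\delta^{p-1}-1$,
$$\sum_{i\ge0}\sum_{q=0}^{p-2}[H^i(E):L\ot\delta^q]\,\delta^qt^i=
m_\mu\, t^{2p^n-n-2}\,\frac{1+\delta t}{1-\delta t^{2p^n}}
\prod_{j=1}^n\frac{1+t^{2p^{j-1}-1}}{1-t^{2p^j-2}},$$
where
$$m_\mu=\sum_{\nu\in W\mu}\delta^{(|\mu|+|\nu|)/2}\,
t^{2(\nu_1p^{n-1}+\nu_2p^{n-2}+\dots+\nu_n)}.$$
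\end{thm}

We do not determine the multiplicities of the small modules. In
particular, the full ring $H^*(E)$ is not computed here.

The group $\tE$ and the classes $\theta_j,z_j$ are the standard tools of
\cite{TY}, \cite{BC}, \cite{Y98}. The obstacle to Quillen's argument is
that multiplication by $\theta_j$ is not exact. The new point is that
its homology has the same composition factors as $k[V^j]$, so that the
idempotent of a large module removes the obstacle. The idea of using
idempotents to kill Margolis homology comes from Mitchell \cite{Mi}.
Our notion of smallness is a modular relative of the tensor rank of
Gurevich and Howe \cite{GH}.

Section 2 contains the algebra of $H^*(V)$, and Theorem \ref{t1} is
proved in section 3. In section 4 we locate the highest weights of
small modules, and in section 5 we treat the stable splitting.
Section 6 contains the proof of Theorem \ref{t3} and a comparison with
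\cite{HY2}.

\section{Preliminary results on $H^*(V)$}

We realize $E$ as $V\times k$ with the product
$$(v,a)(v',a')=(v+v',\,a+a'+\tfrac12\la v,v'\ra).$$
The group $G$ acts naturally on $V$ and by its multiplier on $Z=k$. This
identifies $G$ with $\Out(E)$ \cite{Wi}. The maximal elementary abelian
subgroups of $E$ are the groups $A_U=U\times Z$ with $U\le V$
Lagrangian. The field $k$ is a splitting field for $\Gamma$ and $G$.
Simple $kG$-modules remain simple over $\Gamma$, and each simple
$k\Gamma$-module has $p-1$ extensions to $G$, which differ by powers of
$\delta$.

The extension class of $E$ is $\omega=\sum a_ib_i$, and
$$\theta_0=\beta\omega,\qquad\theta_{j+1}=P^{p^j}\theta_j,\qquad
z_j=\beta\theta_j.$$
Hence each of $\theta_j$ $(j\ge0)$ and $z_j$ $(j\ge1)$ spans a copy of
$\delta$. In particular they are $\Gamma$-invariant. Let
$R=k[x_1,y_1,\dots,x_n,y_n]$, regarded as a ring of functions on
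$V\ot\bar k$. We include proofs of two known lemmas, for which see
\cite{TY} and \cite{AM}.

\begin{lem}\label{l2reg}
The sequence $z_1,\dots,z_n$ is regular in $R$, and $R/(z_1,\dots,z_n)$
is reduced. Its variety is the union of the spaces $U\ot\bar k$ with
$U$ Lagrangian.
\end{lem}

\begin{proof}
Let $v^{(j)}$ be the image of $v\in V\ot\bar k$ under the $j$-th power
of Frobenius. Then $z_j(v)=\la v^{(j)},v\ra$. If $z_1,\dots,z_n$ vanish
at $v$, then $v,v^{(1)},\dots,v^{(n)}$ span an isotropic space. So one
of these vectors lies in the span of the preceding ones. That span is
stable under Frobenius, hence defined over $k$. This gives the variety,
which has codimension $n$, so the sequence is regular. The
differentials $dz_j=\la v^{(j)},-\ra$ are independent at a general point
of each component. A generically reduced complete intersection is
reduced.
\end{proof}

\begin{lem}\label{l2AM}
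Let $M$ be a graded vector space which is bounded below. Let
$d_1,\dots,d_r$ be anticommuting operators on $M$ with square zero and
distinct positive degrees. If every $d_i$ is exact, then $M$ is free
over $\Lambda(d_1,\dots,d_r)$.
\end{lem}

\begin{proof}
Since $d_1$ is exact, there is an exact sequence
$$0\to M/d_1M\xrightarrow{d_1}M\to M/d_1M\to0.$$
For $i>1$, its long exact sequence shows that the $d_i$-homology of
$M/d_1M$ is periodic with period $\deg d_i-\deg d_1\ne0$. This homology
is bounded below, so it vanishes. By induction $M/d_1M$ is free over
$\Lambda(d_2,\dots,d_r)$. The same exact sequence shows that a basis
lifts to a basis of $M$.
\end{proof}

Let $Q_j$ be the Milnor operation of degree $2p^j-1$. It is the
derivation with $Q_ja_i=x_i^{p^j}$, $Q_jb_i=y_i^{p^j}$ and $Q_jR=0$.
Let $I_j\subset R$ be the ideal generated by all $x_i^{p^j}$ and
$y_i^{p^j}$.

\begin{lem}\label{l2kos}
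The homology of $H^*(V)$ with respect to multiplication by $\theta_j$,
and also with respect to $Q_j$, is isomorphic to $R/I_j$ as a
$k\Gamma$-module. This module has the same composition factors as
$k[V^j]$.
\end{lem}

\begin{proof}
Both complexes are Koszul complexes of the regular sequence which
generates $I_j$. Their homology groups are $(R/I_j)\ot\Lambda^{2n}V^*$
and $R/I_j$, and $\Gamma$ acts trivially on $\Lambda^{2n}V^*$. The last
claim is clear for $j=0$. For $j\ge1$, filter
$$R/(x_i^{p^j}-x_i,\ y_i^{p^j}-y_i\mid 1\le i\le n)$$
by degree. The associated graded ring is $R/I_j$. After extending
scalars to $\bF_{p^j}$, the filtered ring is the ring of all functions
on the $\Gamma$-set $V\ot\bF_{p^j}\cong V^j$.
\end{proof}

For the rest of this section and in section 3, $L$ is a simple
$k\Gamma$-module and $e\in k\Gamma$ is a corresponding primitive
idempotent. Thus $X\mapsto eX$ is exact and $\dim eX=[X:L]$. Let
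$$\cA=\Lambda(\theta_0,\dots,\theta_{n-1})\ot k[z_1,\dots,z_n]$$
be the free graded commutative algebra on these symbols, with
augmentation ideal $\cA^+$. It acts on $M=eH^*(V)$, and
$M/\cA^+M=e(H^*(V)/J)$.

\begin{prop}\label{p2free}
The $\cA$-module $M$ is free if and only if $L$ is large. In that case
$M/\cA^+M$ is free over $\Lambda(Q_0,\dots,Q_{n-1})$.
\end{prop}

\begin{proof}
If $M$ is free, then $\theta_{n-1}$ is exact on $M$. So $L$ is large by
Lemma \ref{l2kos}.

Conversely, let $L$ be large and $0\le j\le n-1$. Since $k[V^j]$ is a
quotient of $k[V^{n-1}]$, Lemma \ref{l2kos} shows that $\theta_j$ and
$Q_j$ are exact on $M$. By Lemma \ref{l2reg}, $H^*(V)$ is free over
$k[z_1,\dots,z_n]$, and hence so is its graded summand $M$. The $z_i$
commute with $\theta_j$ and $Q_j$. Factoring them out one at a time, we
see that $\theta_j$ and $Q_j$ are exact on
$\overline M=M/(z_1,\dots,z_n)M$.

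We have $Q_j\theta_j=0$, and
$Q_i\theta_j=\pm z_{|i-j|}^{\,p^{\min(i,j)}}$ for $i\ne j$. So the $2n$
operators $\theta_j,Q_j$ anticommute on $\overline M$. Their degrees
$2p^j\pm1$ are distinct. By Lemma \ref{l2AM}, $\overline M$ is free over
the exterior algebra on these operators. This gives the last claim. It
also shows that $\overline M$ is free over
$\Lambda(\theta_0,\dots,\theta_{n-1})$. Since $M$ is free over
$k[z_1,\dots,z_n]$, a basis of $\overline M$ lifts to an $\cA$-basis of
$M$.
\end{proof}

\section{Composition factors of $H^*(E)$}

We use a description of $\tE$ on which $G$ visibly acts. All groups are
regarded as discrete. Let
$$D=\{((0,a\bmod p),\,-a/p)\mid a\in\bZ_p\}\le E\times\bQ_p,\qquad
\tE=(E\times\bQ_p)/D.$$
Let $G$ act on $\bQ_p$ by the Teichm\"uller lift of the multiplier. Then
$D$ is $G$-stable, so $G$ acts on $\tE$. The center of $\tE$ is
$\tZ\cong\bQ_p/\bZ_p$, and $\tE/\tZ=V$.

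We have $H^*(\tZ)=k[u]$ with $\deg u=2$. The spectral sequence of the
central extension is
$$E_2=H^*(V)\ot k[u]\Longrightarrow H^*(\tE).$$
The extension class is the image of $\omega$ in $H^2(V,\tZ)$, so we may
normalize $u$ to transgress to $\beta\omega=\theta_0$. Put
$u_j=u^{p^j}$. By Kudo's transgression theorem \cite[Theorem 6.14]{Mc},
$u_j$ transgresses to $\theta_j$. By the same theorem,
$\theta_ju_j^{p-1}$ survives to the page $2p^j(p-1)+1$, where it maps
to $-z_{j+1}$. In particular $J$ maps to zero in $H^*(\tE)$.

Fix a faithful character of $\tZ$. Up to isomorphism $\tE$ has a unique
irreducible representation with this central character, and its
dimension is $p^n$. Its top Chern class is therefore
$\Gamma$-invariant, and restricts on $\tZ$ to a nonzero multiple of
$u_n$. The group $G/\Gamma$ has order $p-1$. Let $\zeta$ be the
component of this Chern class in the $\delta$-eigenspace, scaled so that
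it restricts to $u_n$. This defines $\Phi$. Note that $u_n$ is a
permanent cycle. Also $Q_j\zeta=0$ for all $j$, since $\zeta$ is a
linear combination of Chern classes.

Choose a graded complement $N$ to $\cA^+M$ in $M$. Then $\Phi$ restricts
to a map
$$\Phi_e\colon N\ot k[\zeta]\longrightarrow eH^*(\tE).$$

\begin{prop}\label{p3main}
The map $\Phi_e$ is bijective if and only if $L$ is large.
\end{prop}

\begin{proof}
We compare $eE_r$ with a model. Let
$\cA_j=\cA/(\theta_0,\dots,\theta_{j-1},z_1,\dots,z_j)$. Define a
multiplicative spectral sequence with $\cE_2=\cA\ot k[u]$ by the
following differentials, for $0\le j\le n-1$.
\begin{itemize}
\item The page $2p^j+1$ is $\cA_j\ot k[u_j]$, and $du_j=\theta_j$.
\item The page $2p^j(p-1)+1$ is
$\cA_j/(\theta_j)\ot\Lambda(\kappa_j)\ot k[u_{j+1}]$, where $\kappa_j$
is the class of $\theta_ju_j^{p-1}$, and $d\kappa_j=-z_{j+1}$.
\end{itemize}
The other generators are cycles, and all other differentials are zero.
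Each of these pages is the homology of the preceding one, and
$\cE_\infty=k[u_n]$.

The obvious map $\cE_2\to E_2$ has $\Gamma$-invariant image. By
induction on $r$ it induces maps $\cE_r\to E_r$ which commute with
$d_r$. Indeed, this need only be checked on algebra generators, where it
is Kudo's theorem together with the survival of $u_n$. The elements of
$N\subset E_2^{*,0}$ are permanent cycles. So multiplication gives a
morphism of spectral sequences
$$f_r\colon N\ot\cE_r\longrightarrow eE_r.$$
Here $f_2=f\ot1_{k[u]}$, where $f\colon N\ot\cA\to M$ is
multiplication. The map $f_\infty$ is the associated graded map of
$\Phi_e$, when the source is filtered by the degree in $N$.

If $L$ is large, then $f$ is bijective by Proposition \ref{p2free}.
Hence $f_\infty$ and $\Phi_e$ are bijective.

Conversely, suppose that $\Phi_e$ is bijective. The multiplication
$\tE\times\tZ\to\tE$ induces a morphism $E_r\to E_r\ot k[u]$. It is the
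identity on the base and sends $u$ to $u\ot1+1\ot u$. Suppose that
$x\in N$ and $xu_n^i=0$ in $E_\infty$. Applying this morphism and taking
the coefficient of $1\ot u_n^i$, we get $x=0$ in
$E_\infty^{*,0}\subset H^*(\tE)$. Hence $x=0$. Thus $f_\infty$ is
injective, and it is bijective by comparing dimensions.

We now use Zeeman's comparison theorem \cite[Theorem 3.26]{Mc}. It
concerns a morphism of first quadrant spectral sequences with
$E_2^{s,s'}=E_2^{s,0}\ot E_2^{0,s'}$ naturally. If the morphism is
bijective on $E_2^{0,*}$ and on $E_\infty$, then it is bijective on
$E_2^{*,0}$. To apply it, shift $f_r$ one column to the right and add
the identity of $\cE_r$ as a direct summand. We find that $f$ is
bijective. So $L$ is large by Proposition \ref{p2free}.
\end{proof}

For a Lagrangian $U$, put $\tA_U=U\times\tZ\le\tE$.

\begin{prop}\label{p3det}
If $L$ is large, then the restriction map
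$eH^*(\tE)\to\prod_UH^*(\tA_U)$ is injective.
\end{prop}

\begin{proof}
The restriction of $\zeta$ to $H^*(\tA_U)=H^*(U)[u]$ is a monic
polynomial in $u$ of degree $p^n$. By Proposition \ref{p3main}, it
suffices to show that an element $x\in M$ which vanishes on every
Lagrangian lies in $\cA^+M$.

Regard elements of $H^*(V)$ as polynomial functions on $V\ot\bar k$ with
values in $\Lambda(V^*\ot\bar k)$. Let $v\in U\ot\bar k$, and let
$U^\circ\subset V^*\ot\bar k$ be the annihilator of $U$, which has
dimension $n$. Then $x(v)$ lies in the ideal generated by $U^\circ$, and
$\theta_j(v)=\la v^{(j)},-\ra$ lies in $U^\circ$. Hence
$\theta_0\cdots\theta_{n-1}x$ vanishes at $v$. By Lemma \ref{l2reg},
this product is zero in $\overline M=M/(z_1,\dots,z_n)M$. Since
$\overline M$ is free over $\Lambda(\theta_0,\dots,\theta_{n-1})$, the
image of $x$ lies in $(\theta_0,\dots,\theta_{n-1})\overline M$.
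\end{proof}

Next we pass from $\tE$ to $E$. The group $\bQ_p$ has trivial mod $p$
cohomology. Since $D$ is torsion free abelian with $D/pD\cong Z$, its
cohomology is exterior on $H^1(D)\cong\delta$. So the central extension
$D\to E\times\bQ_p\to\tE$ gives a $G$-equivariant Gysin sequence
\begin{equation}\label{gysin}
H^{i-2}(\tE)\ot\delta\xrightarrow{\ c\ }H^i(\tE)\longrightarrow H^i(E)
\xrightarrow{\ \partial\ }H^{i-1}(\tE)\ot\delta\xrightarrow{\ c\ }
H^{i+1}(\tE),
\end{equation}
where $c\in H^2(\tE)$ is $\Gamma$-invariant. There is a compatible
sequence for $A_U\le\tA_U$. The map $H^*(\tA_U)\to H^*(A_U)$ is
injective, so $c$ vanishes on every $\tA_U$. If $L$ is large, then $c$
annihilates $eH^*(\tE)$ by Proposition \ref{p3det}. We obtain an exact
sequence
\begin{equation}\label{ses}
0\longrightarrow eH^i(\tE)\longrightarrow eH^i(E)
\xrightarrow{\ \partial\ }eH^{i-1}(\tE)\longrightarrow0.
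\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Part (1) is Proposition \ref{p3main}.

For (2), note that $\equiv$ is preserved under multiplication by power
series in $\delta$ and $t$. By \eqref{gysin}, \eqref{ses} and (1),
$$[H^*(E)]\equiv(1+\delta t)[H^*(\tE)]\equiv
\frac{1+\delta t}{1-\delta t^{2p^n}}\,[H^*(V)/J].$$
Multiplication gives a $G$-equivariant surjection from
$\cA\ot(H^*(V)/J)$ onto the associated graded module of $H^*(V)$ for
the $J$-adic filtration. Its kernel is small by Proposition
\ref{p2free}. Hence $[H^*(V)]\equiv[\cA]\,[H^*(V)/J]$. Since
$$[\cA]=\prod_{j=1}^n
\frac{1+\delta t^{2p^{j-1}+1}}{1-\delta t^{2p^j+2}},$$
part (2) follows.

For (3), let $L$ be large and suppose that $x\in eH^*(E)$ vanishes on
every $A_U$. Then $\partial x$ vanishes on every $\tA_U$, so
$\partial x=0$ by Proposition \ref{p3det}. By \eqref{ses}, $x$ comes from
a class in $eH^*(\tE)$. That class vanishes on every $\tA_U$, so it is
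zero.
\end{proof}

\begin{cor}\label{c3Q}
If $L$ is large, then $eH^*(E)$ is free over
$\Lambda(Q_0,\dots,Q_{n-1})$. For $i>0$, every composition factor of
$pH^i(E,\bZ)$ is small.
\end{cor}

\begin{proof}
The module $eH^*(\tE)$ is free by Propositions \ref{p2free} and
\ref{p3main}, since $Q_j\zeta=0$. We have
$H^*(A_U)=H^*(\tA_U)\ot\Lambda(\varepsilon)$ with $\deg\varepsilon=1$ and
$Q_j\varepsilon\in H^*(\tA_U)$. So $\partial$ commutes with $Q_j$ up to
sign for $A_U$. By Proposition \ref{p3det} the same holds in
\eqref{ses}. Thus $eH^*(E)$ is an extension of free modules.

Lift $e$ to an idempotent of $\bZ_p\Gamma$. Since $Q_0=\beta$ is exact on
$eH^*(E)$, the Bockstein spectral sequence shows that $p$ annihilates
$eH^i(E,\bZ)$.
\end{proof}

\section{Highest weights of small modules}

We use standard facts on the algebraic group $\Sp_{2n}$, for which see
\cite[Part II]{J2}. Its weight lattice is $\bZ^n$, and the dominant
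weights are those with $\nu_1\ge\dots\ge\nu_n\ge0$. Let $L(\nu)$ be the
simple module and $\chi(\nu)$ the Weyl character of highest weight $\nu$.
We extend $\chi$ to all of $\bZ^n$ by Weyl's formula. A weight $\lambda$
is restricted if $\lambda_n$ and all $\lambda_i-\lambda_{i+1}$ lie
between $0$ and $p-1$. The restricted weights label the simple
$k\Gamma$-modules, and they represent each class in $(\bZ/p)^n$ exactly
once.

Write $\nu\sim\kappa$ if $\nu+\rho\in W(\kappa+\rho)+p\bZ^n$, and put
$\|\xi\|=\max_i|\xi_i|$. By the linkage principle, $\chi(\kappa)$ is an
integral combination of the characters $\ch L(\nu)$ with $\nu\sim\kappa$.
Likewise $\ch L(\kappa)$ is an integral combination of the $\chi(\nu)$
with $\nu\sim\kappa$.

\begin{lem}\label{l4shift}
Let $\nu$ be dominant and $\lambda$ restricted. Suppose that $L(\lambda)$
occurs in the restriction of $L(\nu)$ to $\Gamma$. Then
$\lambda\sim\nu+\xi$ for some $\xi\in\bZ^n$ with
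$(p-1)\|\xi\|\le\nu_1-\lambda_1$.
\end{lem}

\begin{proof}
We use induction on $\nu_1$. The claim is clear if $\nu$ is restricted.
Otherwise write $\nu=\nu'+p\nu''$ with $\nu'$ restricted and $\nu''\ne0$
dominant. By Steinberg's tensor product theorem,
$L(\nu)\cong L(\nu')\ot L(\nu'')$ over $\Gamma$. So $L(\lambda)$ occurs in
some rational composition factor $L(\kappa)$ of this tensor product. We
have
$$\kappa_1\le\nu'_1+\nu''_1=\nu_1-(p-1)\nu''_1.$$
By Brauer's formula, the character of the tensor product is a
combination of characters $\chi(\alpha+\alpha')$, where
$\alpha\sim\nu'\sim\nu$ and $\alpha'$ is a weight of $L(\nu'')$. Hence
$\kappa\sim\nu+\xi'$ for some $\xi'$ with
$\|\xi'\|\le\nu''_1\le(\nu_1-\kappa_1)/(p-1)$. Now apply the inductive
hypothesis to $\kappa$.
\end{proof}

\begin{prop}\label{p4small}
Let $\lambda$ be restricted and $L(\lambda)$ small. Then
$\lambda_1\le(n-1)(p-1)$, and some coordinate of $\lambda+\rho$ is
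congruent modulo $p$ to an integer between $-n$ and $n$.
\end{prop}

\begin{proof}
By Lemma \ref{l2kos}, $L(\lambda)$ occurs over $\Gamma$ in some rational
composition factor $L(\nu)$ of $(R/I_1)^{\ot(n-1)}$. The weights of
$R/I_1$ have coordinates of absolute value at most $p-1$. So
$\nu_1\le(n-1)(p-1)$.

The module $(R/I_1)^{\ot(n-1)}$ is a quotient of $R^{\ot(n-1)}$, whose
character is the same as in characteristic zero. By the Pieri rule for
$\Sp_{2n}$, tensoring with a symmetric power adds at most one row to a
partition. So this character is a sum of characters $\chi(\kappa)$ with
$\kappa_n=0$. Hence some coordinate of $\nu+\rho$ is congruent to $\pm1$.
Lemma \ref{l4shift} gives $\lambda_1\le\nu_1$ and $\lambda\sim\nu+\xi$
with $\|\xi\|\le n-1$.
\end{proof}

At most $n(2n+1)p^{n-1}$ classes in $(\bZ/p)^n$ satisfy the second
condition. This proves Theorem \ref{t2} (1). The first condition shows
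that large modules exist for every $p$ and $n$. For example, the
Steinberg module $L((p-1)\rho)$ is large.

We also need a crude bound for the principal series. Much more precise
results are in \cite{J1}. Let $B$ be a Borel subgroup of $G$.

\begin{lem}\label{l4ps}
There is a constant $c_n$, independent of $p$, such that
$\Ind_B^G\vartheta$ has at most $c_n$ nonisomorphic composition factors
for every character $\vartheta\colon B\to k^\times$.
\end{lem}

\begin{proof}
At most two extensions of a simple $k\Gamma$-module to $G$ have a given
central character. So it suffices to count the composition factors over
$\Gamma$.

Let $B_u$ be the unipotent radical of $B$. Let $v_1,\dots,v_n$ be a basis
adapted to the isotropic flag fixed by $B$. The map
$g\mapsto(gv_1\wedge\dots\wedge gv_i)_{1\le i\le n}$ embeds $\Gamma/B_u$
in $\prod_i\Lambda^iV$. So the functions on $\Gamma/B_u$ are spanned by
multihomogeneous polynomials of multidegree $(d_1,\dots,d_n)$ with all
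$d_i\le4^n(p-1)$. Such a polynomial defines a section of the line bundle
on the flag variety of $\Sp_{2n}$ with weight $\kappa=\sum d_i\varpi_i$,
where the $\varpi_i$ are the fundamental weights. The module of all
these sections has character $\chi(\kappa)$.

The character $\vartheta$ determines each $d_i$ modulo $p-1$. Hence, over
$\Gamma$, $\Ind_B^G\vartheta$ is a quotient of a sum of at most
$(4^n+1)^n$ such modules, each with $\kappa_1\le n4^n(p-1)$. By Lemma
\ref{l4shift}, each composition factor $L(\lambda)$ satisfies
$\lambda\sim\kappa+\xi$ for one of these $\kappa$ and some $\xi$ with
$\|\xi\|\le n4^n$. The number of such restricted weights $\lambda$ is
bounded in terms of $n$.
\end{proof}

\section{Stable splitting of $BE$}

Let $A_p(E,E)$ be the double Burnside algebra of $E$ over $k$, as in
\cite{HY1}. It contains $kG$. Its simple modules correspond to the
homotopy types of indecomposable stable summands of $BE_+$, see
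\cite{BF}, \cite{MP}. A simple module $S$ contributes to $e_LBE$ if and
only if $e_LS\ne0$, that is, if and only if $L$ is a composition factor
of $S$ as a $kG$-module. Each simple $kG$-module $L$ is itself a simple
$A_p(E,E)$-module, called dominant, and its summand occurs once in
$e_LBE$. Hence $e_LBE$ is indecomposable unless $L$ occurs in a
nondominant simple module.

We recall the description of the simple modules in \cite{We}. Each is
the value $S(E)$ of a simple functor $S$ on $p$-groups, which has
transfers along inclusions and pullbacks along all homomorphisms. Let
$Q$ have least order with $S(Q)\ne0$. Then $Y=S(Q)$ is a simple
$k\Out(Q)$-module, and the pair $(Q,Y)$ determines $S$. The nonbijective
endomorphisms of $Q$ act on $Y$ as zero. The module $S(E)$ is nondominant
if and only if $|Q|<|E|$.

Since $S$ is simple, $S(E)$ is spanned by the elements $\tr_H^E\psi^*y$,
where $H\le E$, $\psi\colon H\to Q$ is surjective and $y\in Y$. For the
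same reason, an element of $S(E)$ is determined by its pullbacks along
the injections $\varphi\colon Q\to E$.

For $n=1$ the simple modules are known by Dietz and Priddy \cite{DP}.
For general $n$ the following estimate is enough.

\begin{prop}\label{p5non}
There are at most $p^n+2^n(p-1)$ nondominant simple $A_p(E,E)$-modules.
There is a set of at most $(p-1)^n+p-1$ characters $\vartheta$ of $B$
such that every $kG$-composition factor of a nondominant simple module
occurs in one of the modules $\Ind_B^G\vartheta$.
\end{prop}

\begin{proof}
Let $|Q|<|E|$, and suppose that $\varphi^*\tr_H^E\psi^*y\ne0$. Put
$C=C_E(\varphi Q)$, and let $c_x$ denote conjugation by $x$. Transfers
from proper subgroups of $Q$ vanish. So by the Mackey formula our
element is the sum of the $(\psi c_x\varphi)^*y$ over the cosets $Hx$
with $c_x\varphi(Q)\le H$. The group $C$ permutes these cosets without
changing the terms, so it must fix one of them. Hence $Z\le H$, the
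subgroup $H$ is normal, and $\varphi(Q)C\le H$. Therefore
\begin{equation}\label{mackey}
\varphi^*\tr_H^E\psi^*y=\sum_{x\in E/H}(\psi c_x\varphi)^*y.
\end{equation}

If $\psi(Z)=1$, then all the terms are equal. So $H=E$ and
$\psi\varphi$ is bijective. It follows that $Q$ is elementary abelian of
rank at most $n$ and that $\varphi(Q)\cap Z=1$.

Suppose that $\psi(Z)\ne1$. Then $H\ne E$, because every proper quotient
of $E$ kills $Z$. If $H$ were nonabelian, we would have
$\psi(Z)=[Q,Q]$. All the maps $\psi c_x\varphi$ would then agree on the
Frattini quotient of $Q$. Automorphisms which are trivial on that
quotient form a normal $p$-subgroup of $\Aut(Q)$, so they act trivially
on $Y$. The sum \eqref{mackey} would therefore vanish. Thus $H$ is
abelian, and so $H=C$. This forces $H=\varphi(Q)Z=A_U$ for a Lagrangian
$U$.

Hence $Q$ is elementary abelian, and there are two cases. Let $P$ be the
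stabilizer in $G$ of a Lagrangian $U$, chosen so that $B\le P$.

\smallskip
\emph{Case 1: $Q$ has rank at most $n$.} There are $p^n$ pairs $(Q,Y)$
of this kind. Only injections with $\varphi(Q)\cap Z=1$ contribute. The
$E$-conjugacy class of such an injection is determined by the induced
map $Q\to V$, whose image is isotropic. So $S(E)$ embeds in a sum of
copies of the permutation module on these maps. Each of these maps is
fixed by the pointwise stabilizer of some Lagrangian. Hence the
composition factors of $S(E)$ occur in $\Ind_P^Gk[\GL(U)]$. Every simple
$k\GL(U)$-module has a $B$-stable line. It is therefore a quotient of
$\Ind_B^P\vartheta$, where $\vartheta$ is one of the $(p-1)^n$ characters
of the image of $B$ in $\GL(U)$.

\smallskip
\emph{Case 2: $Q$ has rank $n+1$.} Here $\varphi(Q)=H$ is one of the
groups $A_U$, which $G$ permutes transitively. Identify $Y$ with
$S(A_U)$. Let $O\le\GL(A_U)$ be the group of automorphisms induced by
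$E$. It is the unipotent radical of the stabilizer of $Z$, and $P$ maps
onto the Levi subgroup $\GL(Z)\times\GL(U)$. By \eqref{mackey}, $S(E)$
embeds in $\Ind_P^GY'$, where $Y'$ is the image of the norm map
$Y_O\to Y^O$. In particular this map is nonzero.

By the theorem of Smith and Cabanes \cite{Sm}, \cite{Ca}, both $Y^O$ and
$Y_O$ are simple modules for the Levi subgroup. If $Y$ has restricted
highest weight $(\lambda_0,\dots,\lambda_n)$, their highest weights are
$$(\lambda_0;\lambda_1,\dots,\lambda_n)\quad\text{and}\quad
(\lambda_n;\lambda_0,\dots,\lambda_{n-1}).$$
The norm map is an isomorphism between them. So these weights agree
modulo $p-1$, and all the $\lambda_i$ are congruent modulo $p-1$. This
leaves at most $2^n(p-1)$ modules $Y$. Moreover $Y'=Y^O$ is a quotient of
$\Ind_B^P\vartheta$, where $\vartheta$ is one of the $p-1$ powers of the
determinant on $A_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} {\rm(2)}]
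There are $(p-1)p^n$ dominant summands. At most $n(2n+1)p^n$ of them
belong to small modules. By Proposition \ref{p5non} and Lemma
\ref{l4ps}, the spectrum $e_LBE$ is indecomposable for all but at most
$c_n((p-1)^n+p-1)$ modules $L$. Finally, there are at most
$p^n+2^n(p-1)$ nondominant summands.
\end{proof}

\section{Poincar\'e series near the Steinberg module}

We prove Theorem \ref{t3} by computing multiplicities in $H^*(V)$. The
method follows the treatment of $\GL_n$ by Wan and Wang \cite{WW}.

Let $\cR$ be the character ring of the algebraic group $\GSp_{2n}$. Write
the weights of $V^*$ as $\eta X_i^{\pm1}$ for $1\le i\le n$, where
$\eta^2=\delta$. Characters of $\Sp_{2n}$ are Laurent polynomials in the
$X_i$. The elements $\eta^{|\gamma|}\chi(\gamma)$, with $\gamma$ dominant,
form a basis of $\cR$ over $\bZ[\delta^{\pm1}]$. We extend $L(\lambda)$ to
$G$ by giving it the character $\eta^{|\lambda|}\ch L(\lambda)$. From now
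on we work modulo $\delta^{p-1}-1$.

For $f\in\cR$ and $\lambda$ restricted, put
$$\la f,\lambda\ra=\sum_{q=0}^{p-2}[f|_G:L(\lambda)\ot\delta^q]\,\delta^q.$$
Write $(f:\chi(\kappa))$ for the coefficient of $\chi(\kappa)$ in $f$,
which is a Laurent polynomial in $\eta$. Let $\mu$ be as in Theorem
\ref{t3}, and put $\lambda=(p-1)\rho-\mu$ and
$s_\mu=\sum_{\nu\in W\mu}X^\nu$.

The next lemma combines a formula of Chastkofsky \cite{Ch} and Jantzen
\cite{J1} with a result of Ballard \cite{Ba}. We give a proof in order to
keep track of the twists by $\delta$.

\begin{lem}\label{l6CJ}
For $f\in\cR$,
$$\la f,\lambda\ra=\eta^{|\mu|}\sum_{\gamma\ \mathrm{dominant}}
\eta^{-(p-1)|\gamma+\rho|}\,
\bigl(fs_\mu\chi(\gamma):\chi((p-1)\rho+p\gamma)\bigr).$$
\end{lem}

\begin{proof}
Call the right hand side $T(f)$. Let $F$ be the Frobenius endomorphism of
$\cR$, which now fixes $\delta$. Define a $\bZ[\delta]$-linear map
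$\pi\colon\cR\to\cR$ as follows. It sends the basis element indexed by
$(p-1)\rho+p\gamma$ to the one indexed by $\gamma$, and it sends the other
basis elements to zero. Brauer's formula gives $\pi(fF(g))=\pi(f)g$.

By definition, $T(f)$ is the trace of the operator
$g\mapsto\pi(\eta^{|\mu|}s_\mu fg)$. This operator divides the first
coordinate of a highest weight by $p$, up to a bounded error, while
multiplication by a fixed element raises it by a bounded amount. So the
traces involved are finite sums, and the usual commutation rule for
traces gives $T(fF(g))=T(fg)$. The map $\la-,\lambda\ra$ satisfies the
same identity. By Steinberg's tensor product theorem and induction, it
suffices to compare the two maps on the restricted simple modules
$L(\lambda')$.

Write $\lambda'=(p-1)\rho-\mu'$, so that $\mu'$ is dominant. Let
$\ell(\nu)=\nu_1+\nu_2$ be the pairing with the highest coroot. If
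$\gamma$ contributes to $T(L(\lambda'))$, then $(p-1)\gamma+\mu'\le\mu$ in
the dominance order. Since $\ell(\mu)<p-1$, this forces $\gamma=0$ and
$\ell(\mu')<p-1$. The weights $(p-1)\rho-\nu$ with $\nu\in W\mu$ are
dominant. So the term $\gamma=0$ equals
$$\eta^{|\mu|-|\mu'|}\sum_{\nu\in W\mu}
\bigl(\ch L(\lambda'):\chi((p-1)\rho-\nu)\bigr).$$
Suppose that the summand for $\nu$ is nonzero. By the linkage principle,
$pρ-\nu$ lies in $W(p\rho-\mu')$ modulo $p$ times the root lattice. The
root lattice contains $\rho-w\rho$ for all $w\in W$. So $\mu$ and $\mu'$
are conjugate under the affine Weyl group. Both lie in the closed
fundamental alcove, so $\mu=\mu'$. Now $(p-1)\rho-\nu\le\lambda'$ gives
$\nu=\mu$. Hence $T(L(\lambda'))$ is $1$ if $\lambda'=\lambda$, and it is
$0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We have $\lambda_1=n(p-1)-\mu_1>(n-1)(p-1)$. So $L(\lambda)$ is large by
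Proposition \ref{p4small}.

Put $\sigma=\eta t^2$. The graded character of $H^*(V)$ is
$$\prod_{i=1}^n\frac{(1+\eta tX_i)(1+\eta tX_i^{-1})}
{(1-\sigma X_i)(1-\sigma X_i^{-1})}
=\sum_{m\in\bZ^n}h(m_1)\cdots h(m_n)\,X^m,$$
where
$$h(m)=h_0\sigma^{|m|}\quad(m\ne0),\qquad h(0)=h_0-t^{-1},\qquad
h_0=\frac{(1+t^{-1})(1+\delta t^3)}{1-\delta t^4}.$$
Let $K(a,c)=h(a-c)-h(a+c)$. List the coordinates of $\gamma+\rho$ in
increasing order as $0<c_1<\dots<c_n$. Lemma \ref{l6CJ} and Weyl's
character formula give
\begin{equation}\label{detsum}
\la H^*(V),\lambda\ra=\eta^{|\mu|}\sum_{\nu\in W\mu}\ \sum_{0<c_1<\dots<c_n}
\eta^{-(p-1)|c|}\det\bigl(K(\alpha_i,c_j)\bigr),
\end{equation}
where $\alpha_i=pc_i+\nu_i$.

Since $|\nu_i|<p-1$, we have $\alpha_i>c_i$. So for $j\le i$,
$$K(\alpha_i,c_j)=h_0\sigma^{\alpha_i}(\sigma^{-c_j}-\sigma^{c_j}).$$
For each $i<n$, subtract $\sigma^{\alpha_i-\alpha_{i+1}}$ times the
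original row $i+1$ from row $i$. This clears the first $i$ entries of row
$i$. Expanding along the first column, we obtain
$$\det\bigl(K(\alpha_i,c_j)\bigr)=\sigma^{\alpha_n}\prod_{i=1}^ng(d_i),
\qquad d_1=c_1,\quad d_{i+1}=c_{i+1}-\alpha_i.$$
Here $g(d)=h_0(\sigma^{-d}-\sigma^d)$ for $d>0$, while $g(0)=t^{-1}$ and
$g(d)=0$ for $d<0$. So the inner sum in \eqref{detsum} runs over all
$d_1\ge1$ and $d_2,\dots,d_n\ge0$. The definitions give
$$\alpha_n=\sum_{i=1}^n(d_ip^{n+1-i}+\nu_ip^{n-i}),\qquad
(p-1)|c|=\alpha_n-|d|-|\nu|.$$
Hence $\eta^{-(p-1)|c|}\sigma^{\alpha_n}=t^{2\alpha_n}\eta^{|d|+|\nu|}$, and
\eqref{detsum} factors as
$$\la H^*(V),\lambda\ra=m_\mu\,b(p^n)\prod_{j=1}^{n-1}\bigl(t^{-1}+b(p^j)\bigr),
\qquad b(r)=\sum_{d\ge1}\eta^dt^{2dr}g(d).$$
Summing the geometric series gives
$$b(r)=\frac{t^{2r-3}(1+t)(1+\delta t^3)}{(1-t^{2r-2})(1-\delta t^{2r+2})},
\qquad
t^{-1}+b(r)=\frac{t^{-1}(1+t^{2r-1})(1+\delta t^{2r+1})}
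{(1-t^{2r-2})(1-\delta t^{2r+2})}.$$
Therefore
$$\la H^*(V),\lambda\ra=m_\mu\,t^{2p^n-n-2}\prod_{j=1}^n
\frac{(1+t^{2p^{j-1}-1})(1+\delta t^{2p^{j-1}+1})}
{(1-t^{2p^j-2})(1-\delta t^{2p^j+2})}.$$
The result now follows from Theorem \ref{t1} (2).
\end{proof}

\begin{example}
Let $n=1$. Then $\delta=\det$, and the small simple modules are the powers
of $\det$. Theorem \ref{t3} covers all the other simple modules. For
$1\le\mu\le p-2$ and $\lambda=p-1-\mu$, it gives
$$(1+t^{-1})(1+\delta t)\,
\frac{t^{2\lambda}+\delta^\mu t^{2(p-1+\mu)}}
{(1-t^{2p-2})(1-\delta t^{2p})}.$$
In the notation of \cite{HY2}, the two terms of the numerator come from
the subspaces $S^\lambda$ and $T^\mu$, and the denominator comes from the
classes $C$ and $v$. The four terms of $(1+t^{-1})(1+\delta t)$ correspond
to the four summands other than the nilpotent ideals in
\cite[Theorem 1.1]{HY2}. Those ideals have only powers of $\det$ as
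composition factors \cite[Proposition 3.1]{HY2}, so they are small.
\end{example}

\end{document}
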